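\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Transport in randomly flashing ratchets]{Direction and rate of transport in randomly flashing ratchets with any number of wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motor proteins are often modelled as Brownian particles which switch at random between an attached state, subject to a periodic potential, and a freely diffusing state. Vorotnikov proved that the stationary masses in the wells decrease from left to right if the minimum of the potential lies to the left of the so-called diffusive mean, the potential is strong, and the diffusion of attached particles is sufficiently slow. We remove the last hypothesis: it suffices that the strength $\kappa$ and the diffusion coefficient $\sigma$ satisfy $\kappa\geq\kappa_0(1+\sigma)$, where $\kappa_0$ does not depend on the number of wells. The form of this condition is optimal. We find the limiting ratio of adjacent masses, with an error estimate, and obtain the criterion that replaces the diffusive mean for a potential of arbitrary strength and slow diffusion. In the critical case, when the minimum coincides with the diffusive mean, we compute the leading term of the effect and show that a change of $\sigma$ can reverse it. The proofs rest on a comparison theorem valid for all parameters: the masses of both species decrease for every number of wells if and only if they do so for two wells.
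\end{abstract}

\maketitle

\section{Introduction}

A \emph{Brownian motor} converts unbiased nonequilibrium fluctuations into directed motion. In the standard description of motor proteins \citep{prost,ast,jul}, chemical reactions make a molecule bind to a periodic filament and leave it again. If the unbound molecule feels no force, one obtains the \emph{randomly flashing ratchet}
\begin{equation}\label{evol}
\left\{\begin{array}{l}
p_t-\sigma p_{xx}-\kappa(\psi_xp)_x=\nu P-\eta p,\\
P_t-\varsigma P_{xx}=-\nu P+\eta p.
\end{array}\right.
\end{equation}
The attached particles have density $p$ and diffusion coefficient $\sigma$, and the detached ones have density $P$ and diffusion coefficient $\varsigma$. The potential $\psi$, the attachment rate $\nu$ and the detachment rate $\eta$ have a common period, and $\kappa$ measures the strength of the potential. The system is posed with no-flux conditions on a segment made of $k$ periods, or \emph{wells}. Transport to the left means that in the stationary state every well holds more particles of each kind than its right neighbour.

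This way of detecting the motor effect comes from the study of the ratchet with deterministic flashing \citep{kk,vor11}. For models in which every state has its own potential and the potentials cooperate, transport at small diffusion was established by \citet{chk}, \citet{hkm} and \citet{psb}. Their hypotheses exclude a flat potential, and hence \eqref{evol}. \citet{psa} treated \eqref{evol} in the homogenization limit, which amounts to $k\to\infty$. They related concentration at one end of the segment to a cell problem, and gave examples with a sawtooth potential and with asymmetric rates. The velocity of a motor on an unbounded track was characterized through periodic problems by \citet{ms}, \citet{kuv} and \citet{pel}; the second of these papers also finds its sign in several regimes, including small diffusion in both states. These results on large-scale motion do not order the masses in a given finite row of wells.

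To our knowledge, the only theorem that does so for \eqref{evol} is due to \citet[Theorem 2.1]{vor14}. He associated with $\nu/\varsigma$ a point $S$ of the first well, the \emph{diffusive mean} of its endpoints, and proved transport to the left when the minimum $a$ of $\psi$ satisfies $a<S$. In that theorem $k$ is fixed, $\kappa$ is large, and $\sigma$ lies below a threshold which depends on $\kappa$ and is obtained by compactness.

In this paper we show that $\sigma$ need not be small. Transport occurs in the whole region $\kappa\geq\kappa_0(1+\sigma)$, simultaneously for all $k$. We also identify the geometric progression which the masses approach. Alternatively, one can keep $\sigma$ small and allow any $\kappa>0$; the condition $a<S$ must then be replaced by another one, which we determine. Finally, we treat the case $a=S$, where the detachment rate and the shape of the slopes, which play no role in the condition $a<S$, decide the direction.

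The main new tool is a comparison theorem that requires no small or large parameter. It says that all ratios of adjacent masses, for any $k$, lie between the two ratios of the ratchet with $k=2$. As in \citet{chk}, we write the stationary problem as a first-order system. We then observe that, after a change of sign, this system is tridiagonal and cooperative. The sign properties of such systems are classical \citep{sch,smi,smith,mar}, and we use them to compare the problems with $k$ and $k+1$ wells.

The paper is arranged in the following way. Section 2 fixes the setting and states the main results, Theorems \ref{main} and \ref{two}. Section 3 contains examples and applications, including the critical case. In Section 4 we reduce the problem to two wells. Section 5 describes the asymptotics of the two-well ratchet and ends with the proof of Theorem \ref{main}. Section 6 discusses the results. The proofs of the lemmas and propositions are collected in the appendices.

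\section{Preliminaries}

Let $\ell,\varsigma>0$. Let $\psi,\nu,\eta$ be $\ell$-periodic functions, with $\psi$ Lipschitz and $\nu,\eta$ continuous and positive. We call $(\ell,\varsigma,\psi,\nu,\eta)$ the \emph{cell data}. Unless stated otherwise, we assume that for some $a\in(0,\ell)$
\begin{equation}\label{shape}
\begin{array}{l}
\psi'\text{ is continuous and negative on }(0,a),\\
\psi'\text{ is continuous and positive on }(a,\ell).
\end{array}
\end{equation}
These two open intervals and their translates are the \emph{slopes}. Corners and degenerate extrema are allowed. The data are called \emph{nondegenerate} if $\psi,\nu,\eta\in C^\infty(\R)$ and $\psi''(0)<0<\psi''(a)$. The letters $C$ and $c$ denote positive constants which, unless stated otherwise, depend only on the cell data.

For $\sigma,\kappa>0$ and an integer $k\geq2$, the stationary problem is
\begin{equation}\label{stat}
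\left\{\begin{array}{ll}
-(\sigma p'+\kappa\psi'p)'=\nu P-\eta p, & x\in(0,k\ell),\\
-\varsigma P''=-\nu P+\eta p, & x\in(0,k\ell),\\
\sigma p'+\kappa\psi'p=P'=0, & x=0,\ k\ell.
\end{array}\right.
\end{equation}
The setting of \citet{vor14} is that of smooth data with $\ell=1/k$. Adding the equations shows that the total flux vanishes. With $J=\varsigma P'$, problem \eqref{stat} therefore becomes
\begin{equation}\label{sys}
\sigma p'=-\kappa\psi'p-J,\qquad J'=\nu P-\eta p,\qquad \varsigma P'=J,
\end{equation}
with $J(0)=J(k\ell)=0$. Solutions are understood as Lipschitz functions satisfying \eqref{sys} almost everywhere. There is a solution with $p,P>0$, unique up to a positive factor (see Lemma \ref{jac}(b)), and we always consider this one. Our results do not depend on its normalization.

Put $x_i=(i-1)\ell$ and, for a function $\Phi$,
\[
\Phi_i(x)=\Phi(x_i+x)\quad(0\leq x\leq\ell),\qquad \wh\Phi_i=\int_0^\ell\Phi_i\,dx .
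\]
We study the ratios
\[
r_i^k=\wh p_{i+1}/\wh p_i,\qquad R_i^k=\wh P_{i+1}/\wh P_i,\qquad i=1,\dots,k-1,
\]
where the superscript is the number of wells. They are all less than one exactly when
\begin{equation}\label{chain}
\wh p_1>\wh p_2>\dots>\wh p_k,\qquad \wh P_1>\wh P_2>\dots>\wh P_k .
\end{equation}
We also consider the pointwise property
\begin{equation}\label{point}
P(x)>P(x+\ell),\qquad 0\leq x\leq(k-1)\ell .
\end{equation}

Let $g$ and $h$ solve $\varsigma\varphi''=\nu\varphi$ on $[0,\ell]$ with
\[
g(0)=h(\ell)=1,\qquad g'(0)=h'(\ell)=0 .
\]
Then $g$ is strictly increasing and $h$ is strictly decreasing. Their Wronskian is constant, so $W:=\varsigma g'(\ell)=-\varsigma h'(0)>0$. The Neumann Green's function of $-\varsigma\,d^2/dx^2+\nu$ on $(0,\ell)$ is
\[
G(x,y)=W^{-1}g(\min\{x,y\})\,h(\max\{x,y\})>0 .
\]

\begin{defn}[\citealp{vor14}]
The $\nu/\varsigma$-\emph{diffusive mean} of $0$ and $\ell$ is the point $S\in(0,\ell)$ for which $G(0,S)=G(\ell,S)$, that is, $g(S)=h(S)$.
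\end{defn}

Set $\lambda_\infty=g(a)/h(a)$. Then $a<S$ if and only if $\lambda_\infty<1$. We need a version of this number for finite $\kappa$.

\begin{defn}
For $y,t$ on the same slope let
\[
H_\kappa(y,t)=\exp\left(-\left|\int_y^t\frac{\eta}{\kappa\psi'}\,dx\right|\right).
\]
Let $g_\kappa$, $h_\kappa$ be the continuous solutions of
\begin{equation}\label{volt}
\begin{aligned}
g_\kappa(x)&=1+\frac1\varsigma\int_0^x\!\int_0^tH_\kappa(y,t)\nu(y)g_\kappa(y)\,dy\,dt, &&0\leq x\leq a,\\
h_\kappa(x)&=1+\frac1\varsigma\int_x^\ell\!\int_t^\ell H_\kappa(y,t)\nu(y)h_\kappa(y)\,dy\,dt, &&a\leq x\leq\ell .
\end{aligned}
\end{equation}
The \emph{transport ratio} is $\lambda_\kappa=g_\kappa(a)/h_\kappa(a)$.
\end{defn}

These are Volterra equations with bounded positive kernels, so each has a unique solution, given by its Neumann series. The kernel $H_\kappa(y,t)$ is the probability that a particle sliding down from $y$ without diffusion is still attached at $t$. Replacing it by $1$ gives $g$, $h$ and $\lambda_\infty$.

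Finally, put
\[
\eps=\frac\sigma\kappa,\qquad \theta=\frac{1+\sigma}{\kappa},\qquad
Z_\pm=\int_0^\ell e^{\pm\psi/\eps}\,dx,\qquad K=\frac{\sigma}{Z_+Z_-}.
\]
The number $K$ is the classical rate of hopping between wells for a permanently attached particle \citep{lj}. Since $\psi$ is not constant,
\begin{equation}\label{Kb}
K\leq C\sigma e^{-c\kappa/\sigma}.
\end{equation}

Our first result is the following.

\begin{theorem}\label{main}
{\rm(i)} Suppose that $a<S$. There is $\kappa_0$, depending only on the cell data, such that \eqref{chain} and \eqref{point} hold whenever
\[
\sigma>0,\qquad \kappa\geq\kappa_0(1+\sigma),\qquad k\geq2 .
\]

{\rm(ii)} For any position of $a$, as $\theta\to0$ and $K\to0$,
\[
\sup_{k\geq2}\ \max_{1\leq i<k}\left(|r_i^k-\lambda_\infty|+|R_i^k-\lambda_\infty|\right)\to0 .
\]
For nondegenerate data this supremum is $O(\theta+K)$.

{\rm(iii)} For any position of $a$ and any fixed $\kappa>0$, as $\sigma\to0$,
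\[
\sup_{k\geq2}\ \max_{1\leq i<k}\left(|r_i^k-\lambda_\kappa|+|R_i^k-\lambda_\kappa|\right)\to0 .
\]
Thus, for small $\sigma$ and all $k$, the inequalities \eqref{chain} hold if $\lambda_\kappa<1$ and are all reversed if $\lambda_\kappa>1$.
\end{theorem}

\begin{remark}
Part (i) with $\ell=1/k$, $\sigma\leq1$ and $\kappa\geq2\kappa_0$ contains Theorem 2.1 and Remark 2.1 of \citet{vor14}. If $a>S$, the reflection $x\mapsto k\ell-x$ gives (i) with the opposite inequalities. By \eqref{Kb}, part (ii) applies when $\kappa\to\infty$ and $\sigma\leq\kappa^s$ with a fixed $s<1$. Part (i) puts no restriction on $K$.
\end{remark}

The second result holds for all values of the parameters. Let $I_k\subset(0,\infty)$ be the smallest closed interval containing all the numbers $r_i^k$ and $R_i^k$, $1\leq i<k$.

\begin{theorem}\label{two}
Let $\sigma,\kappa>0$ be arbitrary, and do not assume \eqref{shape}. There are $\mu>0$, $q\in(0,1)$ and $C$, depending on $\sigma$, $\kappa$ and the cell data but not on $k$, with the following properties.

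{\rm(i)} For each $k$, either $R_j^k<\mu<r_i^k$ for all $i,j$, or $r_i^k<\mu<R_j^k$ for all $i,j$, or all these ratios equal $\mu$.

{\rm(ii)} $I_2\supset I_3\supset I_4\supset\cdots$. In particular, \eqref{chain} holds for all $k\geq2$ if and only if it holds for $k=2$. If \eqref{chain} and \eqref{point} both hold for $k=2$, then both hold for all $k$.

{\rm(iii)} $|r_i^k-\mu|+|R_i^k-\mu|\leq C(q^i+q^{k-i})$ for $1\leq i<k$.
\end{theorem}

The number $\mu$ is the multiplier of the Floquet solution of \eqref{sys} with $p,P>0$. This solution is the counterpart of the cell problem of \citet{psa}, and the idea that it governs the limit $k\to\infty$ belongs to that paper. The point of Theorem \ref{two} is that it controls every finite $k$, up to the ends of the segment.

\section{Properties of the transport ratio and applications of Theorems 2.1 and 2.2}

\begin{example}
Let $\nu$ be constant and $n=\sqrt{\nu/\varsigma}$. Then $S=\ell/2$, and in the regime of Theorem \ref{main}(ii) all ratios of adjacent masses tend to
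\[
\lambda_\infty=\frac{\cosh na}{\cosh n(\ell-a)} .
\]
\end{example}

The next example shows that both terms in the condition $\kappa\geq\kappa_0(1+\sigma)$ are needed.

\begin{example}\label{sharp}
Take any $\psi,\nu$ with $a<S$, and let $\eta=\nu e^{\psi}$. On the whole ray $\kappa=\sigma$ the solution is the equilibrium $p=e^{-\psi}$, $P=1$, and all wells hold equal masses. Hence $1+\sigma$ cannot be replaced by a function that is $o(\sigma)$ as $\sigma\to\infty$.

Now let
\[
\psi=\cos(2\pi x/\ell),\qquad \eta=2-\sin(2\pi x/\ell),\qquad \nu=1-t\sin(2\pi x/\ell).
\]
For $t=0$, the function $h_1(\ell-x)$ solves the same Volterra equation as $g_1(x)$, but with a strictly smaller kernel. So $\lambda_1>1$, and this persists for small $t>0$. For such $t$ we have $\nu(x)<\nu(\ell-x)$ on $(0,\ell/2)$, and the same comparison gives $g(\ell/2)<h(\ell/2)$. Thus $a<S$, and yet by Theorem \ref{main}(iii) the transport is to the right for $\kappa=1$ and all small $\sigma$. Hence a large value of $\kappa/\sigma$ is not sufficient.
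\end{example}

For a class of potentials that includes the sawtooth, no such reversal occurs.

\begin{prop}\label{similar}
Let $\nu$ and $\eta$ be constant, and let the slopes be rescaled copies of each other:
\[
\psi(as)=\psi(\ell-(\ell-a)s),\qquad 0\leq s\leq1 .
\]
If $a<\ell/2$, then $\lambda_\kappa<1$ for every $\kappa>0$. Hence, for every $\kappa>0$, \eqref{chain} holds for all sufficiently small $\sigma$ and all $k$.
\end{prop}

For a symmetric potential, the position of $\mu$ can be found without any limit passage.

\begin{prop}\label{symm}
Let $\psi(x)=\psi(\ell-x)$, and suppose that
\[
\nu(x)\leq\nu(\ell-x),\qquad \eta(x)\geq\eta(\ell-x),\qquad 0\leq x\leq\ell/2,
\]
where at least one of the inequalities is strict somewhere. Then $\mu<1$ for all $\sigma,\kappa>0$.
\end{prop}

By Theorem \ref{two}, it follows that for every $k$ at least one of the chains in \eqref{chain} holds in full. The other can fail only near the ends of the segment, in a number of wells bounded independently of $k$. Propositions \ref{similar} and \ref{symm} concern the two mechanisms exemplified by \citet{psa} and by \citet[Section 3]{vor14}.

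We turn to the critical case $a=S$, with nondegenerate data. Put
\[
U=\min\{g,h\},\qquad z=\frac{\eta\,(h-g)}{\psi'},\qquad \Gamma=g(\ell)+h(0),
\]
\begin{equation}\label{beta}
\beta=\frac{\nu(0)\psi'''(0)}{2\psi''(0)^2}+\frac{\nu'(0)}{2|\psi''(0)|}.
\end{equation}
Since $g(a)=h(a)$, the function $z$ is smooth in $(0,\ell)$. The product $U'z$ is bounded, because $U'$ vanishes at $0$ and $\ell$. Define
\[
A=-\frac\varsigma W\int_0^\ell U'z\,dx,\qquad
B_1=\frac{z'(a)}{\eta(a)g(a)}+\frac{\Gamma\beta}{W},
\]
\[
B_2=B_1-\frac\beta W\,\frac{\int_0^\ell(g+h)\,dx}{\int_0^\ell U\,dx}.
\]

\begin{prop}\label{crit}
Let the data be nondegenerate, $a=S$ and $\sigma_0>0$. As $\kappa\to\infty$, uniformly in $0<\sigma\leq\sigma_0$,
\[
r_1^2=1-\frac{A+\sigma B_1}{\kappa}+o\Big(\frac1\kappa\Big),\qquad
R_1^2=1-\frac{A+\sigma B_2}{\kappa}+o\Big(\frac1\kappa\Big).
\]
\end{prop}

Fix $\sigma$ and let $\kappa$ be large. If $A+\sigma B_1$ and $A+\sigma B_2$ are both positive, Theorem \ref{two} gives \eqref{chain} for all $k$. If both are negative, it gives the reversed chains. If their signs differ, the two species are ordered in opposite ways for $k=2$. For small $\sigma$ the sign of $A$ decides, provided $A\neq0$.

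\begin{example}\label{rev}
Let the data be nondegenerate, with $\psi$ and $\nu$ symmetric about $\ell/2$. Then $a=S=\ell/2$, $\beta=0$, and
\[
A=\frac\varsigma W\int_0^{\ell/2}\frac{g'(h-g)}{|\psi'|}\,[\eta(x)-\eta(\ell-x)]\,dx,
\]
\[
B_1=B_2=-\frac{2g'(a)\eta'(a)}{g(a)\eta(a)\psi''(a)} .
\]
The weight in the integral is positive, and $\eta'(a)$ can be prescribed by a uniformly small change of $\eta$. So we can arrange $A>0>B_1$. Then, for large $\kappa$ and every $k$, both species are transported to the left if $\sigma<A/|B_1|$, and to the right if $\sigma>A/|B_1|$. This also shows that the order $\theta$ of the error in Theorem \ref{main}(ii) is attained.
\end{example}

\section{Two-well ratchet}

We first show that two wells control all the others, and then derive exact identities for two wells. Condition \eqref{shape} is not used in this section.

Call a linear system $y'=\mathcal A(x)y$ in $\R^3$ a \emph{Jacobi system} if $\mathcal A$ is bounded and measurable, $\mathcal A_{13}=\mathcal A_{31}=0$, and the other four off-diagonal entries are bounded below by a positive constant. In the variables $y=(-p,J,P)$, system \eqref{sys} is of this type, with
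\[
\mathcal A=\begin{pmatrix}-\kappa\psi'/\sigma&1/\sigma&0\\ \eta&0&\nu\\ 0&1/\varsigma&0\end{pmatrix}.
\]
Let $\Sigma=\operatorname{diag}(1,-1,1)$. Inequalities between vectors are componentwise. The next lemma is a special case of the theory of \citet{sch}, \citet{smi} and \citet{smith}; we include its short proof.

\begin{lemma}\label{jac}
Consider a Jacobi system.

{\rm(a)} Let $y$ be a nontrivial solution. If $y(t)\geq0$, then $y(x)>0$ for $x>t$. If $\Sigma y(t)\geq0$, then $\Sigma y(x)>0$ for $x<t$.

{\rm(b)} For $s<t$, the solutions with $y_2(s)=y_2(t)=0$ form a one-dimensional space. The nontrivial ones satisfy $y_1y_3<0$ on $[s,t]$.

{\rm(c)} If $\mathcal A$ is $\ell$-periodic, its Floquet multipliers are real and satisfy $0<\mu_-<\mu<\mu_+$. The corresponding Floquet solutions $y^-,y^0,y^+$ can be chosen so that, on $\R$,
\[
\Sigma y^-<0,\qquad y^0_1<0<y^0_3,\qquad y^+>0 .
\]
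\end{lemma}

From now on $\mu$ is the middle multiplier of \eqref{sys}.

\begin{lemma}\label{sep}
For the solution with $k$ wells there is $\tau\in\R$ such that
\[
J(n\ell),\qquad p(x+\ell)-\mu p(x),\qquad \mu P(x)-P(x+\ell)
\]
all have the sign of $\tau$ (and vanish if $\tau=0$), for $n=1,\dots,k-1$ and $0\leq x\leq(k-1)\ell$. Moreover, there is $q\in(0,1)$ such that
\begin{equation}\label{bulk}
\wh p_i=b_k\mu^i\big(1+O(q^i+q^{k-i})\big),\qquad
\wh P_i=\tilde b_k\mu^i\big(1+O(q^i+q^{k-i})\big).
\end{equation}
Here $b_k,\tilde b_k\neq0$, and $q$ and the implied constants are independent of $i$ and $k$.
\end{lemma}

The central step is a comparison of the problems with $k$ and $k+1$ wells.

\begin{lemma}\label{comp}
Let $(\bar p,\bar P)$ be the solution with $k$ wells. Let $(p,P)$ be the solution with $k+1$ wells, and $\tau$ its number from Lemma \ref{sep}. Let $s=0$ or $s=\ell$. If $\tau>0$, then on $[0,k\ell]$ the quotient $p(\cdot+s)/\bar p$ is strictly decreasing and $P(\cdot+s)/\bar P$ is strictly increasing. If $\tau<0$, the two monotonicities are reversed.
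\end{lemma}

\begin{proof}[Proof of Theorem \ref{two}]
Part (i) follows by integrating the sign relations of Lemma \ref{sep} over the wells. In particular, $\mu\in I_k$ for all $k$.

For (ii), use the notation of Lemma \ref{comp}. If $\tau=0$, then $I_{k+1}=\{\mu\}\subset I_k$. Let $\tau>0$ and $1\leq i<k$. The lemma with $s=0$ gives
\[
\frac{\wh p_{i+1}}{\wh{\bar p}_{i+1}}<\frac{p(x_{i+1})}{\bar p(x_{i+1})}<\frac{\wh p_i}{\wh{\bar p}_i},
\]
that is, $r_i^{k+1}<r_i^k$. With $s=\ell$ it gives $r_{i+1}^{k+1}<r_i^k$. The inequalities for $P$ are opposite. Together with Lemma \ref{sep}, this yields
\[
R_i^k<R_j^{k+1}<\mu<r_j^{k+1}<r_i^k,\qquad j=i,\ i+1 .
\]
For $\tau<0$ all these inequalities are reversed. As $j$ takes every value $1,\dots,k$, we obtain $I_{k+1}\subset I_k$.

Suppose that \eqref{chain} and \eqref{point} hold with $k$ wells. Then $\mu<1$. If $\tau\geq0$, Lemma \ref{sep} gives $P(x+\ell)\leq\mu P(x)<P(x)$. Let $\tau<0$ and $0\leq x\leq k\ell$. Since $k\geq2$, there is $s\in\{0,\ell\}$ with $0\leq x-s\leq(k-1)\ell$, and Lemma \ref{comp} gives
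\[
\frac{P(x+\ell)}{P(x)}<\frac{\bar P(x-s+\ell)}{\bar P(x-s)}<1 .
\]
Induction completes (ii).

The estimate (iii) follows from \eqref{bulk} when $q^i+q^{k-i}$ is below a suitable constant. Otherwise it holds because all the ratios lie in $I_2$.
\end{proof}

\begin{remark}
Theorem \ref{two} remains true if the second state has its own periodic Lipschitz potential $\Psi$, as in \citet{chk}. One takes $J=\varsigma P'+\kappa\Psi'P$. Only diagonal entries change in $\mathcal A$ and in system \eqref{wr} below, so the proof is the same.
\end{remark}

In the remainder of this section and in the lemmas of the next one, $k=2$ and the solution is normalized by $P(\ell)=1$. Write $\Delta=\wh p_1-\wh p_2$, and recall that $\Gamma=g(\ell)+h(0)$. Define $\Theta$ on $[0,2\ell]$ by
\[
\Theta(x)=\frac1{Z_-}\int_0^xe^{-\psi/\eps}\,dy,\qquad \Theta(x+\ell)=1-\Theta(x),\qquad 0\leq x\leq\ell .
\]
Then $d\Pi=Z_+^{-1}\Theta e^{\psi/\eps}dx$ is a probability measure on $[0,2\ell]$.

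\begin{lemma}\label{ident}
For all $\sigma,\kappa>0$,
\begin{equation}\label{apr}
c\leq P\leq C,\qquad c\leq\wh p_1+\wh p_2\leq C,\qquad |J|+\int_0^{2\ell}|J'|\,dx\leq C .
\end{equation}
Moreover,
\begin{equation}\label{green}
\begin{aligned}
P_1(x)&=\int_0^\ell G(x,y)\eta(y)p_1(y)\,dy+J(\ell)G(x,\ell),\\
P_2(x)&=\int_0^\ell G(x,y)\eta(y)p_2(y)\,dy-J(\ell)G(x,0),
\end{aligned}
\end{equation}
\begin{equation}\label{match}
\int_0^\ell\eta\,(hp_2-gp_1)\,dx=\Gamma J(\ell),
\end{equation}
\begin{equation}\label{hop}
K\Delta=\int_0^{2\ell}J\,d\Pi .
\end{equation}
\end{lemma}

\section{Asymptotics of the two-well ratchet and proof of Theorem 2.1}

When $\theta$ is small, the attached particles gather at the minima, and their flux across the central maximum is close to $K\Delta$. We measure the two errors by
\[
E_i(f)=\int_0^\ell\big(f-f(a)\big)p_i\,dx\quad(i=1,2),\qquad E_0=K\Delta-J(\ell).
\]

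\begin{lemma}\label{conc}
As $\theta\to0$, we have $E_0\to0$ and $E_i(f)\to0$, the latter uniformly for $f$ in any compact subset of $C[0,\ell]$.
\end{lemma}

\begin{lemma}\label{morse}
Let the data be nondegenerate and $f\in C^\infty[0,\ell]$. As $\theta\to0$, we have $E_i(f)=O(\theta)$ and, with $\beta$ from \eqref{beta},
\begin{equation}\label{E0}
E_0=\eps\beta+O(\eps|J(\ell)|)+o(\theta)=O(\theta).
\end{equation}
\end{lemma}

\begin{lemma}\label{slow}
For fixed $\kappa$, both $r_1^2$ and $R_1^2$ tend to $\lambda_\kappa$ as $\sigma\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{two}(ii), it suffices to prove each statement for $k=2$. Part (iii) is then Lemma \ref{slow}.

Identity \eqref{match} can be written as
\begin{equation}\label{bal}
\eta(a)\big[h(a)\wh p_2-g(a)\wh p_1\big]=\Gamma K\Delta+E,
\end{equation}
where $E=E_1(\eta g)-E_2(\eta h)-\Gamma E_0$. Equivalently,
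\[
\Big[\eta(a)\frac{h(a)+g(a)}2+\Gamma K\Big]\Delta
=\eta(a)\frac{h(a)-g(a)}2\,(\wh p_1+\wh p_2)-E .
\]
Let $a<S$, so that $h(a)>g(a)$. By \eqref{apr} and Lemma \ref{conc},
\begin{equation}\label{gap}
(1+K)\Delta\geq c
\end{equation}
for all sufficiently small $\theta$, whatever the value of $K$. In particular, $\wh p_1>\wh p_2$. The functions $\eta G(x,\cdot)$, $0\leq x\leq\ell$, form a compact subset of $C[0,\ell]$. Hence \eqref{green} and Lemma \ref{conc} give, uniformly in $x$,
\[
P_1(x)-P_2(x)=\big[\eta(a)G(x,a)+K\big(G(x,0)+G(x,\ell)\big)\big]\Delta+o(1).
\]
The bracket is at least $c(1+K)$. By \eqref{gap}, $P_1>P_2$ on $[0,\ell]$ once $\theta$ is below a constant $1/\kappa_0$ determined by the cell data. This proves (i).

For (ii), \eqref{bal} and \eqref{apr} show that $\wh p_2=\lambda_\infty\wh p_1+O(K+|E|)$. So $\wh p_1$ stays away from zero, and $r_1^2=\lambda_\infty+O(K+|E|)$. Let $\omega(y)=\int_0^\ell G(x,y)\,dx$. This function is positive and solves $\nu\omega-\varsigma\omega''=1$, so it is smooth when $\nu$ is. Integration of \eqref{green} gives
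\begin{equation}\label{Pm}
\begin{aligned}
\wh P_1&=\eta(a)\omega(a)\wh p_1+E_1(\eta\omega)+J(\ell)\omega(\ell),\\
\wh P_2&=\eta(a)\omega(a)\wh p_2+E_2(\eta\omega)-J(\ell)\omega(0).
\end{aligned}
\end{equation}
Since $|J(\ell)|\leq CK+|E_0|$, both assertions of (ii) follow from Lemmas \ref{conc} and \ref{morse}.
\end{proof}

\begin{remark}
If $a\neq S$, the hypothesis $K\to0$ in (ii) is necessary. Indeed, if $\theta\to0$ and $r_1^2\to\lambda_\infty\neq1$, then $\Delta$ stays away from zero, while \eqref{bal} gives $K\Delta\to0$.
\end{remark}

\section{Discussion}

The rule based on the diffusive mean was derived by \citet{vor14} from an idealized ``squeezing ratchet'', in which an attached particle goes at once to the bottom of its well and never crosses a barrier. Theorem \ref{main}(i) shows that the second feature is not needed for the rule. Attached particles may hop between wells arbitrarily often. By \eqref{bal}, hopping brings the ratio of the masses closer to one, but it does not change their order.

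The first feature does matter. If particles detach on their way down, the detachment rate and the shape of the slopes enter through $\lambda_\kappa$, and they can overturn the prediction (Example \ref{sharp}). They also decide the direction for a strong potential when $a=S$. In that case two motors which differ only in their attached-state diffusion coefficient can accumulate at opposite ends of the same track (Example \ref{rev}).

Outside these asymptotic regimes, Theorem \ref{two} reduces the question of transport on tracks of all lengths to one linear system of three ordinary differential equations on two periods. Its proof uses the tridiagonal structure of the two-state model, and we do not know whether there is an analogue for three or more states. We have not computed $\kappa_0$ explicitly, nor examined the borderline cases $\lambda_\kappa=1$ (for finite $\kappa$) and $A+\sigma B_j=0$.

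\appendix

\section{Proof of Lemma \ref{jac}}

(a) Multiplying $y$ by $e^{Lx}$ with large $L$, we may assume that $\mathcal A\geq\delta N$ entrywise, where $\delta>0$ and $N$ is the tridiagonal matrix with seven entries equal to $1$. By the Picard series, the transition matrix $T(x,t)$, $x>t$, is then bounded below by $e^{\delta(x-t)N}$, all of whose entries are positive. This gives the first claim. The second follows because $\Sigma y(-x)$ also solves a Jacobi system.

Any vector with $y_1y_3\geq0$ satisfies $\pm y\geq0$ or $\pm\Sigma y\geq0$ for some choice of sign. Hence:
\begin{itemize}
\item[$(*)$] if a nontrivial solution has $y_1y_3\geq0$ at a point $\xi$, then either $\pm y>0$ everywhere to the right of $\xi$, or $\pm\Sigma y>0$ everywhere to the left of $\xi$. If also $y_2(\xi)=0$, both alternatives hold.
\end{itemize}

(b) Given $y_2(s)=0$, the condition $y_2(t)=0$ reads
\[
T_{21}(t,s)y_1(s)+T_{23}(t,s)y_3(s)=0 .
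\]
The coefficients are positive, so the solution space is one-dimensional. If a nontrivial element had $y_1y_3\geq0$ at some $\xi\in[s,t]$, then $(*)$ would give $y_2(s)\neq0$ or $y_2(t)\neq0$.

(c) Let $M=T(\ell,0)$. By (a), both $M$ and $\Sigma M^{-1}\Sigma$ have positive entries. By Perron's theorem, $M$ has a simple eigenvalue $\mu_+>0$ of strictly largest modulus and a simple eigenvalue $\mu_->0$ of strictly smallest modulus. Their eigenvectors can be chosen with $y^+(0)>0$ and $\Sigma y^-(0)<0$. These signs extend to $\R$ by (a) and the relations $y^\pm(x+\ell)=\mu_\pm y^\pm(x)$. The third eigenvalue $\mu$ is real, and it is positive since $\det M>0$. If $y_1^0y_3^0\geq0$ somewhere, then $(*)$ produces a positive eigenvector of $M$ with eigenvalue $\mu$, or of $\Sigma M^{-1}\Sigma$ with eigenvalue $1/\mu$. Both contradict Perron's theorem. \qed

\section{Proof of Lemmas \ref{sep} and \ref{comp}}

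Normalize $y_2^\pm(0)=1$, and expand the solution with $k$ wells as
\[
y=(-p,J,P)=c_0y^0-c_+y^+-c_-y^- .
\]
Put $\tau=c_0y_2^0(0)$. Then $J(n\ell)=\tau\mu^n-c_+\mu_+^n-c_-\mu_-^n$. The conditions $J(0)=J(k\ell)=0$ give
\[
c_+=\tau\alpha,\qquad c_-=\tau(1-\alpha),\qquad
\alpha=\frac{\mu^k-\mu_-^k}{\mu_+^k-\mu_-^k}\in\big(0,(\mu/\mu_+)^k\big).
\]
In particular, $c_0\neq0$, since otherwise $y=0$. Now
\[
J(n\ell)=\tau\mu^n\big[1-\alpha(\mu_+/\mu)^n-(1-\alpha)(\mu_-/\mu)^n\big].
\]
The bracket is strictly concave in $n$ and vanishes at $n=0$ and $n=k$, so it is positive in between. Next,
\[
y(x+\ell)-\mu y(x)=-\tau\big[\alpha(\mu_+-\mu)y^+(x)-(1-\alpha)(\mu-\mu_-)y^-(x)\big].
\]
By Lemma \ref{jac}(c), the first and third components of this bracket are positive. This proves the sign relations. Finally, for $0\leq x\leq\ell$ and $0\leq n<k$,
\[
\frac{y(x+n\ell)}{c_0\mu^n}=y^0(x)-y_2^0(0)\Big[\alpha\Big(\frac{\mu_+}\mu\Big)^ny^+(x)+(1-\alpha)\Big(\frac{\mu_-}\mu\Big)^ny^-(x)\Big].
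\]
With $q=\max\{\mu/\mu_+,\mu_-/\mu\}$, the last bracket is $O(q^{k-n}+q^n)$. Integration gives \eqref{bulk}, and Lemma \ref{sep} is proved.

For Lemma \ref{comp}, let $(p,J,P)$ now stand for the solution with $k+1$ wells evaluated at $x+s$. By periodicity it solves \eqref{sys} on $[0,k\ell]$. Consider the minors
\[
w_1=\bar pJ-p\bar J,\qquad w_2=\bar pP-p\bar P,\qquad w_3=\bar PJ-P\bar J .
\]
From \eqref{sys} we obtain
\begin{equation}\label{wr}
w_1'=-\frac{\kappa\psi'}\sigma w_1+\nu w_2,\qquad
w_2'=\frac{w_1}\varsigma-\frac{\kappa\psi'}\sigma w_2+\frac{w_3}\sigma,\qquad
w_3'=\eta w_2,
\end{equation}
which is again a Jacobi system, and
\[
\Big(\frac p{\bar p}\Big)'=-\frac{w_1}{\sigma\bar p^2},\qquad
\Big(\frac P{\bar P}\Big)'=\frac{w_3}{\varsigma\bar P^2}.
\]
It remains to show that $w_1$ and $w_3$ have the sign of $\tau\neq0$ in $(0,k\ell)$.

The function $\bar J$ vanishes at both ends of $[0,k\ell]$. The function $J$ vanishes at one end (the left if $s=0$, the right if $s=\ell$), and there $w=(0,w_2,0)$. At the other end $J$ has the sign of $\tau$, by Lemma \ref{sep}, and so do $w_1=\bar pJ$ and $w_3=\bar PJ$. Thus $w$ is nontrivial. Apply Lemma \ref{jac}(a) to $\pm w$, starting from the end where $w=(0,w_2,0)$. It shows that $w_1$ and $w_3$ have no other zeros in $[0,k\ell]$, which proves the claim. \qed

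\section{Proof of Lemma \ref{ident}}

The function $P'/P$ vanishes at $0$ and $2\ell$, and $(P'/P)'\leq P''/P\leq\nu/\varsigma$. Hence $|P'/P|\leq C$. With $P(\ell)=1$ this bounds $P$, $1/P$ and $J$. The remaining bounds in \eqref{apr} follow from $\int_0^{2\ell}\eta p\,dx=\int_0^{2\ell}\nu P\,dx$ and $|J'|\leq\nu P+\eta p$.

Formulas \eqref{green} are Green's representation for $\nu P-\varsigma P''=\eta p$ in each well, with $P'(0)=P'(2\ell)=0$ and $\varsigma P'(\ell)=J(\ell)$. We have $G(\ell,y)=g(y)/W$ and $G(0,y)=h(y)/W$, so the equality $P_1(\ell)=P_2(0)$ is \eqref{match}.

The function $u=pe^{\psi/\eps}$ satisfies
\begin{equation}\label{u}
\sigma u'=-Je^{\psi/\eps}.
\end{equation}
Since $\Theta(0)=\Theta(2\ell)=0$,
\[
\frac\Delta{Z_-}=\int_0^{2\ell}u\Theta'\,dx=-\int_0^{2\ell}u'\Theta\,dx=\frac{Z_+}\sigma\int_0^{2\ell}J\,d\Pi,
\]
which is \eqref{hop}. \qed

\section{Proof of Lemma \ref{conc}}

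Let $N_\rho$ be the set of points of $[0,2\ell]$ at distance at most $\rho$ from $\{0,\ell,2\ell\}$. Fix $0<\rho_0\leq\frac14\min\{a,\ell-a\}$. For $\varphi\in C^1$ with compact support in $(0,\ell)$, the first equation in \eqref{sys} gives
\begin{equation}\label{weak}
\int_0^\ell p_i\psi'\varphi\,dx=\eps\int_0^\ell p_i\varphi'\,dx-\frac1\kappa\int_0^\ell J_i\varphi\,dx .
\end{equation}
By \eqref{apr}, the right-hand side is $O(\theta)$. Taking $\varphi$ of the same sign as $\psi'$, we see that the integral of $p$ over any compact subset of a slope is $O(\theta)$.

We claim that no mass accumulates at the maxima:
\begin{equation}\label{top}
\limsup_{\theta\to0}\int_{N_\rho}p\,dx\leq C\rho,\qquad 0<\rho\leq\rho_0 .
\end{equation}
Let $x\in N_{\rho_0}$. On a slope whose closure contains $x$, choose a point $y$ within distance $\rho_0$ of the minimum such that $p(y)\leq C$; this is possible by \eqref{apr}. Then $\psi(x)-\psi(y)\geq c$, and integration of \eqref{u} yields
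\begin{equation}\label{pb}
p(x)\leq Ce^{-c/\eps}+\frac C\sigma\left|\int_x^ye^{(\psi(t)-\psi(x))/\eps}\,dt\right| .
\end{equation}
The integrand is at most $1$. So for $\sigma\geq1$ we have $p\leq C$ on $N_{\rho_0}$, which gives the bound in \eqref{top}.

For $\sigma<1$, take a smooth $\zeta$ which equals $1$ on $N_\rho$, vanishes outside $N_{2\rho}$, and is monotone on each interval in between. Then $\psi'\zeta'\geq0$. By \eqref{sys} and $J(0)=J(2\ell)=0$,
\[
\int\eta p\zeta=\int\nu P\zeta+\int J\zeta'
=\int\nu P\zeta+\sigma\int p\zeta''-\kappa\int p\psi'\zeta'
\leq C\rho+\int p|\zeta''|,
\]
all integrals being over $(0,2\ell)$. The last one tends to zero with $\theta$, because $\zeta''$ is supported in a compact subset of the slopes. This proves \eqref{top}.

Thus the mass of $p$ outside any neighbourhood of the minima tends to zero. The assertion about $E_i(f)$ follows from \eqref{apr} and the boundedness and equicontinuity of compact sets in $C[0,\ell]$.

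Next we examine $\Pi$. Each of the following is $O(e^{-c/\eps})$: the function $\Theta$ within distance $\rho_0$ of $0$ and $2\ell$; the function $1-\Theta$ within distance $\rho_0$ of $\ell$; the function $e^{\psi/\eps}/Z_+$ outside $N_{\rho_0}$. Therefore, in total variation,
\begin{equation}\label{Pi0}
\|\Pi-\Pi_0\|\leq Ce^{-c/\eps},
\end{equation}
where $\Pi_0$ is the probability measure on $[\ell-\rho_0,\ell+\rho_0]$ with density proportional to $e^{\psi/\eps}$. In particular, $\Pi$ concentrates at $\ell$ as $\eps\to0$. By \eqref{hop},
\begin{equation}\label{E0int}
E_0=\int_0^{2\ell}\big(J-J(\ell)\big)\,d\Pi .
\end{equation}
The integrand is bounded, and for $|x-\ell|\leq\rho$ its modulus is at most $C\rho+C\int_{N_\rho}p\,dx$. By \eqref{top}, $\limsup_{\theta\to0}|E_0|\leq C\rho$ for every small $\rho$. \qed

\section{Proof of Lemma \ref{morse}}

Decrease $\rho_0$ so that $\psi''\leq-c$ on $N_{\rho_0}$. We first show that
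\begin{equation}\label{ptheta}
p\leq C\theta\quad\text{on }N_{\rho_0}.
\end{equation}
Let $x$ be a point where $p$ attains its maximum over $N_{\rho_0}$. Suppose that $x$ is at distance exactly $\rho_0$ from a maximum of $\psi$. Then $\psi(t)-\psi(x)\leq-c|t-x|$ in \eqref{pb}, so
\[
p(x)\leq Ce^{-c/\eps}+C\eps/\sigma\leq C\theta .
\]
Otherwise $p'(x)=0$ and $p''(x)\leq0$. This is also true if $x=0$ or $x=2\ell$, because $p'$ vanishes there along with $J$ and $\psi'$. The first equation in \eqref{stat} then gives $(\eta-\kappa\psi'')p\leq\nu P$ at $x$, so $p(x)\leq C/\kappa$. This proves \eqref{ptheta}.

The function $z_f=(f-f(a))/\psi'$ is smooth in $(0,\ell)$. For $0<\rho\leq\rho_0$, let $0\leq\chi_\rho\leq1$ be a smooth function with compact support in $(0,\ell)$, equal to $1$ on $[\rho,\ell-\rho]$. Using \eqref{weak} with $\varphi=\chi_\rho z_f$, and \eqref{ptheta} where $\chi_\rho\neq1$, we get
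\begin{equation}\label{Ei}
E_i(f)=\eps\int_0^\ell p_i(\chi_\rho z_f)'\,dx-\frac1\kappa\int_0^\ell J_i\chi_\rho z_f\,dx+O(\rho\theta),
\end{equation}
with an implied constant independent of $\rho$. The choice $\rho=\rho_0$ gives $E_i(f)=O(\theta)$.

By \eqref{ptheta}, $P''$ is bounded on $N_{\rho_0}$. Since $P(\ell)=1$ and $J'=\nu P-\eta p$, for $|t|\leq\rho_0$ we have
\[
J(\ell+t)-J(\ell)=\nu(0)t+\Big(\nu'(0)+\frac{\nu(0)J(\ell)}\varsigma\Big)\frac{t^2}2+O(|t|^3+\theta|t|).
\]
With $t=x-\ell$, Laplace's method gives
\[
\int t\,d\Pi_0=\frac{\eps\psi'''(0)}{2\psi''(0)^2}+o(\eps),\qquad
\int t^2\,d\Pi_0=\frac\eps{|\psi''(0)|}+o(\eps),
\]
and $\int|t|^n\,d\Pi_0=O(\eps^{n/2})$ for $n=1,3$. Inserting these relations and \eqref{Pi0} into \eqref{E0int}, we obtain \eqref{E0}. \qed

\section{Proof of Lemma \ref{slow}}

Take any sequence $\sigma\to0$. By \eqref{apr} and Helly's theorem, along a subsequence $P\to P_*$ uniformly, $J\to J_*$ pointwise and boundedly, and $p\,dx$ converges weakly-$*$ to a nonzero measure $m\geq0$ on $[0,2\ell]$. In the sense of distributions,
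\begin{equation}\label{lim}
\varsigma P_*'=J_*,\qquad J_*'=\nu P_*-\eta m\qquad\text{in }(0,2\ell).
\end{equation}
By \eqref{weak}, $\kappa\psi'm=-J_*\,dx$ on each slope. Hence, after a change on a null set, $J_*$ is $C^1$ on each slope and satisfies
\begin{equation}\label{limode}
J_*'=\nu P_*+\frac\eta{\kappa\psi'}J_*,\qquad \psi'J_*\leq0 .
\end{equation}
For almost every small $\rho>0$, the sign condition gives
\begin{align*}
0\leq\int_{\ell-\rho}^{\ell+\rho}\eta p\,dx
&=\int_{\ell-\rho}^{\ell+\rho}\nu P\,dx+J(\ell-\rho)-J(\ell+\rho)\\
&\to\int_{\ell-\rho}^{\ell+\rho}\nu P_*\,dx-|J_*(\ell-\rho)|-|J_*(\ell+\rho)| .
\end{align*}
Consequently $|J_*(\ell\pm\rho)|\leq C\rho$, and $m$ has no atom at $\ell$. Since $J(0)=J(2\ell)=0$, the one-sided version of this argument gives the same conclusions at $0$ and $2\ell$.

Solve \eqref{limode} by variation of constants, starting from a point of the slope, and let this point tend to the adjacent maximum. The initial term disappears, because $H_\kappa\leq1$ and $J_*$ tends to zero there. After one more integration, uniqueness for \eqref{volt} gives, for $i=1,2$,
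\[
P_*(x_i+x)=\begin{cases}P_*(x_i)\,g_\kappa(x),&0\leq x\leq a,\\ P_*(x_{i+1})\,h_\kappa(x),&a\leq x\leq\ell.\end{cases}
\]
Comparing the two values at $x=a$, we find $P_*(x_{i+1})=\lambda_\kappa P_*(x_i)$. Hence $P_*(x+\ell)=\lambda_\kappa P_*(x)$ on $[0,\ell]$. By \eqref{lim}, the restriction of $m$ to $(\ell,2\ell)$ is $\lambda_\kappa$ times the translate of its restriction to $(0,\ell)$. As $m$ has no atoms at the maxima, both ratios converge to $\lambda_\kappa$. The limit does not depend on the subsequence. \qed

\section{Proof of Proposition \ref{similar}}

Put $V(s)=\psi(as)$, $b=\eta/(\kappa|V'|)$ and $d=\nu/\varsigma$. For $T>0$ let $\gamma$ solve
\[
\gamma(0)=1,\qquad \gamma'(s)=dT\int_0^s\exp\Big(-T\int_t^sb\Big)\gamma(t)\,dt,\qquad 0<s<1,
\]
and set $F(T)=\gamma(1)$. Rescaling \eqref{volt} gives $g_\kappa(a)=F(a^2)$ and $h_\kappa(a)=F((\ell-a)^2)$. So it suffices to show that $F$ is strictly increasing.

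Suppose first that $b$ is continuous and positive on the closed interval $[0,1]$. Then $w=\gamma'/\gamma$ solves
\[
w'=dT-Tbw-w^2,\qquad w(0)=0,
\]
and hence $0<w<\sqrt{dT}$ on $(0,1]$. Its derivative $\dot w$ with respect to $T$ satisfies
\[
\dot w'+(Tb+2w)\dot w=(w'+w^2)/T,\qquad \dot w(0)=0 .
\]
Let $\phi$ solve the adjoint problem $-\phi'+(Tb+2w)\phi=dT$, $\phi(1)=0$. Then $\phi>0$ on $[0,1)$. Since $\log F=\int_0^1w\,ds$, integration by parts gives
\[
dT^2\,\frac{F'(T)}{F(T)}=\int_0^1\phi\,(w'+w^2)\,ds .
\]
Put $N=w\phi$ and $v=\phi/w$. In $(0,1)$ we have
\[
N'=dTw(v-1)+w^3v,\qquad 2\phi w'=N'-N(\log v)' .
\]
Both $N$ and $N\log v$ tend to zero at $0$ and $1$, so $2\int_0^1\phi w'\,ds=\int_0^1N'\log v\,ds$. Using $(v-1)\log v\geq0$ and $dT\geq w^2$, we obtain
\begin{align*}
dT^2\,\frac{F'(T)}{F(T)}
&=\int_0^1\Big[\frac{dT}2\,w(v-1)\log v+\frac12w^3v\log v+w^3v\Big]ds\\
&\geq\int_0^1w^3\Big[\Big(v-\frac12\Big)\log v+v\Big]ds .
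\end{align*}
The last bracket is positive. This is clear for $v\leq\frac12$ and for $v\geq1$, while for $\frac12<v<1$ we have $(v-\frac12)|\log v|<\frac12\log2<v$. Thus $F'>0$.

In general, replace $b$ by the continuous function that equals $b$ on $[1/n,1-1/n]$ and is constant on each remaining interval. As $n\to\infty$, the kernels converge pointwise and boundedly, so the Neumann series converge too. Hence $F$ is nondecreasing. The Neumann series also shows that $F$ is analytic in $\operatorname{Re}T>0$ and that $F(T)>1=F(0+)$ for $T>0$. A nonconstant, nondecreasing analytic function is strictly increasing. \qed

\section{Proof of Proposition \ref{symm}}

Here $a=\ell/2$. Let $\nu_0,\eta_0$ be the functions symmetric about $a$ that agree with $\nu,\eta$ on $[0,a]$. Consider the Jacobi system
\begin{equation}\label{adj}
\sigma v_1'=\kappa\psi'v_1+\eta_0v_2,\qquad v_2'=v_1+v_3,\qquad \varsigma v_3'=\nu_0v_2 .
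\end{equation}
By Lemma \ref{jac}(b), it has a solution on $[0,a]$ with $v_2(0)=v_2(a)=0$ and $v_1>0>v_3$. In $(0,a)$,
\[
-v_2''+\Big(\frac{\eta_0}\sigma+\frac{\nu_0}\varsigma\Big)v_2=-\frac{\kappa\psi'}\sigma v_1>0,
\]
so $v_2>0$ there by the maximum principle. Extend $v_1,v_3$ evenly and $v_2$ oddly about $a$. The extension solves \eqref{adj} on $[0,\ell]$.

Let $(-p,J,P)=y^0$ be the middle Floquet solution of \eqref{sys}, so that $p,P>0$. Put $Q=\sigma pv_1+Jv_2-\varsigma Pv_3$. Then $Q(0)>0$ and $Q(\ell)=\mu Q(0)$. By \eqref{sys} and \eqref{adj},
\[
Q'=v_2\big[(\nu-\nu_0)P+(\eta_0-\eta)p\big].
\]
The bracket vanishes on $[0,a]$. On $(a,\ell)$, where $v_2<0$, it is nonnegative and not identically zero. Therefore $Q(\ell)<Q(0)$, and $\mu<1$. \qed

\section{Proof of Proposition \ref{crit}}

All limits below are taken as $\kappa\to\infty$, uniformly in $\sigma\leq\sigma_0$, and constants may depend on $\sigma_0$. We have $\theta=O(1/\kappa)$ and, by \eqref{Kb}, $K=o(1/\kappa)$. Since $J(\ell)=K\Delta-E_0$, formula \eqref{E0} gives first $J(\ell)\to0$ and then
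\begin{equation}\label{Jl}
\kappa J(\ell)=-\sigma\beta+o(1).
\end{equation}
From \eqref{green}, Lemma \ref{conc}, $P_1(\ell)=P_2(0)=1$ and $g(a)=h(a)$, we obtain for $i=1,2$
\[
\wh p_i\to m_0:=\frac W{\eta(a)g(a)},\qquad
P_i\to\eta(a)m_0G(\cdot,a)=U\quad\text{uniformly}.
\]
In particular, $\wh P_i\to\eta(a)\omega(a)m_0=\int_0^\ell U\,dx$, and $J_i\to\varsigma U'$ in the sense of distributions.

Multiply \eqref{Ei} by $\kappa$ and pass to the limit with $\rho$ fixed, using Lemma \ref{conc} in the first integral. Then let $\rho\to0$, which is permitted because $U'z_f$ is bounded. We find, for smooth $f$ and $i=1,2$,
\begin{equation}\label{Ef}
\kappa E_i(f)=\sigma m_0z_f'(a)-\varsigma\int_0^\ell U'z_f\,dx+o(1).
\end{equation}
Identity \eqref{match} now reads
\[
\eta(a)g(a)\Delta=E_2(\eta h)-E_1(\eta g)-\Gamma J(\ell).
\]
Since $z_{\eta h}-z_{\eta g}=z$, relations \eqref{Jl} and \eqref{Ef} yield
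\[
\kappa(1-r_1^2)=\frac{\kappa\Delta}{\wh p_1}
=\frac1W\Big[\sigma m_0z'(a)-\varsigma\int_0^\ell U'z\,dx+\sigma\Gamma\beta\Big]+o(1),
\]
which equals $A+\sigma B_1+o(1)$.

By \eqref{Ef}, $E_1(\eta\omega)-E_2(\eta\omega)=o(1/\kappa)$. Subtracting the two formulas in \eqref{Pm} and dividing by $\wh P_1$, we get
\[
\kappa(1-R_1^2)=\kappa(1-r_1^2)-\sigma\beta\,\frac{\omega(0)+\omega(\ell)}{\int_0^\ell U\,dx}+o(1).
\]
As $\omega(0)+\omega(\ell)=W^{-1}\int_0^\ell(g+h)\,dx$, the right-hand side is $A+\sigma B_2+o(1)$. \qed

\begin{thebibliography}{99}

\bibitem[Astumian(1997)]{ast} Astumian RD (1997) Thermodynamics and kinetics of a Brownian motor. Science 276:917--922.

\bibitem[Chipot et~al.(2004)]{chk} Chipot M, Hastings S, Kinderlehrer D (2004) Transport in a molecular motor system. M2AN Math Model Numer Anal 38:1011--1034.

\bibitem[Hastings et~al.(2007)]{hkm} Hastings S, Kinderlehrer D, McLeod JB (2007) Diffusion mediated transport in multiple state systems. SIAM J Math Anal 39:1208--1230.

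\bibitem[J\"ulicher et~al.(1997)]{jul} J\"ulicher F, Ajdari A, Prost J (1997) Modeling molecular motors. Rev Modern Phys 69:1269--1281.

\bibitem[Kinderlehrer and Kowalczyk(2002)]{kk} Kinderlehrer D, Kowalczyk M (2002) Diffusion-mediated transport and the flashing ratchet. Arch Ration Mech Anal 161:149--179.

\bibitem[Kondratyev et~al.(2016)]{kuv} Kondratyev S, Urbano JM, Vorotnikov D (2016) On the bulk velocity of Brownian ratchets. SIAM J Math Anal 48:950--980. arXiv:1408.1548.

\bibitem[Lifson and Jackson(1962)]{lj} Lifson S, Jackson JL (1962) On the self-diffusion of ions in a polyelectrolyte solution. J Chem Phys 36:2410--2414.

\bibitem[Margaliot and Sontag(2019)]{mar} Margaliot M, Sontag ED (2019) Revisiting totally positive differential systems: a tutorial and new results. Automatica 101:1--14. arXiv:1802.09590.

\bibitem[Mirrahimi and Souganidis(2013)]{ms} Mirrahimi S, Souganidis PE (2013) A homogenization approach for the motion of motor proteins. Nonlinear Differ Equ Appl 20:129--147.

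\bibitem[Peletier and Schlottke(2019)]{pel} Peletier MA, Schlottke MC (2019) Large-deviation principles of switching Markov processes via Hamilton--Jacobi equations. arXiv:1901.08478.

\bibitem[Perthame and Souganidis(2009a)]{psa} Perthame B, Souganidis PE (2009a) Asymmetric potentials and motor effect: a homogenization approach. Ann Inst H Poincar\'e Anal Non Lin\'eaire 26:2055--2071.

\bibitem[Perthame and Souganidis(2009b)]{psb} Perthame B, Souganidis PE (2009b) Asymmetric potentials and motor effect: a large deviation approach. Arch Ration Mech Anal 193:153--169.

\bibitem[Prost et~al.(1994)]{prost} Prost J, Chauwin JF, Peliti L, Ajdari A (1994) Asymmetric pumping of particles. Phys Rev Lett 72:2652--2655.

\bibitem[Schwarz(1970)]{sch} Schwarz B (1970) Totally positive differential systems. Pacific J Math 32:203--229.

\bibitem[Smillie(1984)]{smi} Smillie J (1984) Competitive and cooperative tridiagonal systems of differential equations. SIAM J Math Anal 15:530--534.

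\bibitem[Smith(1991)]{smith} Smith HL (1991) Periodic tridiagonal competitive and cooperative systems of differential equations. SIAM J Math Anal 22:1102--1109.

\bibitem[Vorotnikov(2011)]{vor11} Vorotnikov D (2011) The flashing ratchet and unidirectional transport of matter. Discrete Contin Dyn Syst Ser B 16:963--971.

\bibitem[Vorotnikov(2014)]{vor14} Vorotnikov D (2014) Analytical aspects of the Brownian motor effect in randomly flashing ratchets. J Math Biol 68:1677--1705. arXiv:1302.0253.

\end{thebibliography}

\end{document}
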